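\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Constant $\sigma_2$ curvature on mean convex domains]
{Complete Conformal Metrics of Constant $\sigma_2$ Curvature on Mean Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

This paper concerns the regularity of complete conformal metrics of constant $\sigma_2$ curvature. Given a bounded smooth domain $\Omega\subset\R^n$, $n\ge3$, the $\sigma_k$-Loewner--Nirenberg problem asks for a metric $g=u^{-2}|dx|^2$ whose Schouten tensor $A_g$ satisfies
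\begin{equation}\label{eq1.1}
\sigma_k(\lambda)=\binom nk,\qquad \lambda=\lambda(-2g^{-1}A_g)\in\Gamma_k\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{eq1.2}
u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, and $\lambda$ is the vector of eigenvalues of
\[
B=B[u]=|Du|^2I-2uD^2u .
\]

For $k=1$ there is a unique solution and it is smooth \cite{LoN}. For $k\ge2$, Gonz\'alez, Li and Nguyen \cite{GLN} found a unique viscosity solution, which is locally Lipschitz. The gradient term in $B$ has the unfavorable sign for second derivative estimates (see \cite{STW}), and singularities do occur. The solution is not differentiable on an annulus \cite{LN}. Li, Nguyen and Xiong \cite{LNX} showed that it is always smooth near $\partial\Omega$, and that it is not $C^1$ when $\partial\Omega$ is disconnected. Both papers pose the problem of determining for which domains the solution is smooth. The best positive result we know is the recent theorem of Wu \cite{W}, which gives smoothness on bounded convex domains.

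We show that for $k=2$, in high dimensions, the right hypothesis is mean convexity. Let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. Our main result is the following.

\begin{theorem}\label{th1.1}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and let $\Omega\subset\R^n$ be a bounded smooth domain with $H\ge0$. Then for $k=2$ the viscosity solution $u$ of \eqref{eq1.1}--\eqref{eq1.2} belongs to $C^\infty(\Omega)$, and $g$ is a complete metric of bounded curvature. Moreover,
\begin{equation}\label{eq1.3}
|Du|<1,\qquad |Du|^2\,\tr B\le 4n\qquad\text{in }\Omega .
\end{equation}
\end{theorem}

The hypothesis cannot be weakened to $H\cdot\operatorname{diam}\Omega\ge-\e$ for any $\e>0$, even among domains diffeomorphic to a ball (Proposition~\ref{prop3.3}). Unlike convex domains, mean convex domains can have complicated topology, and Theorem~\ref{th1.1} leads to a complete answer to the problem up to isotopy. For other work on topology and this equation see \cite{FG}.

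\begin{corollary}\label{cor1.2}
Let $n\ge n_0$ and $k=2$. A bounded smooth domain in $\R^n$ is isotopic to one on which \eqref{eq1.1}--\eqref{eq1.2} has a smooth solution if and only if its closure has a handle decomposition with all handles of index at most $n-2$.
\end{corollary}

Since $2\sigma_2=(\tr B)^2-|B|^2$, the cases $k=1$ and $k=2$ are joined by the equations
\begin{equation}\label{eq1.4}
(\tr B)^2-\tau|B|^2=n(n-\tau),\qquad \tr B>0,\qquad 0\le\tau\le1 .
\end{equation}
For $\tau<1$ these are uniformly elliptic, and the problem \eqref{eq1.4}, \eqref{eq1.2} has a smooth solution $u^\tau$. Theorem~\ref{th1.1} will follow from estimates which persist as $\tau\to1$.

\begin{theorem}\label{th1.3}
Let $n$ and $\Omega$ be as in Theorem~\ref{th1.1}. For $0\le\tau<1$ the solution $u^\tau$ satisfies \eqref{eq1.3} and
\[
u^\tau|D^2u^\tau|\le C\quad\text{in }\Omega,
\]
where $C$ does not depend on $\tau$.
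\end{theorem}

The plan of the proof comes from the work of Guan and Spruck \cite{GS} on the asymptotic Plateau problem in hyperbolic space. They turn mean convexity into a sharp gradient bound, preserve that bound along the continuity method, and use it in a maximum principle for the curvature divided by a function of the gradient. We follow the same three steps. However, the largest curvature, which they use, does not serve here, so we need a different test function. Put
\[
t=|Du|^2,\qquad \mu=-2uD^2u,\qquad M=\mu+a\,Du\otimes Du,
\]
let $m_1\ge\dots\ge m_n$ be the eigenvalues of $M$, and define
\begin{equation}\label{eq1.5}
Z=\sum_{\alpha=2}^n\frac{m_\alpha}{\kappa+m_\alpha},\qquad \kappa=\ell^3(2-t),\qquad a=\ell\sqrt n .
\end{equation}
Here $\ell$ is a large absolute constant, and $Z=-\infty$ if $m_n\le-\kappa$. The model is the distance $d$ to $\partial\Omega$: for $u=d$ one has $\tr\big(\mu(2+\mu)^{-1}\big)=Hd$ near the boundary. We prove that $Z>0$ in $\Omega$, which bounds the curvature wherever $Du\neq0$. A M\"obius transformation close to the identity then takes care of the critical points. The use of a resolvent to produce good third order terms is familiar from constant rank theorems \cite{CGM} and from the Lewy transform \cite{CY}. For $k=1$, curvature inequalities on convex domains were obtained by Han and Shen \cite{HS}.

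The dimension restriction enters through the maximum principle for $Z$, and the value of $n_0$ that our proof gives is very large. We expect Theorem~\ref{th1.1} to hold for all $n\ge3$, and to have an analogue for $k\ge3$ on $(k-1)$-convex domains. Neither statement is proved here.

Section~\ref{sec2} contains the basic identities, and Section~\ref{sec3} the barriers and the boundary behavior. In Section~\ref{sec4} we carry out the continuity method and deduce the results above from the maximum principle for $Z$. That principle is proved in Section~\ref{sec6}, after some algebraic preparation in Section~\ref{sec5}.

\section{Conformal metrics and the linearized operator}\label{sec2}

Let $u>0$ be a smooth solution of \eqref{eq1.4}. For matrices, $A\cdot A'$ and $|A|$ denote the Frobenius product and norm. We write $p=Du$, so that $B=\mu+tI$, and
\[
\sigma=\tr B,\qquad N=\tfrac12n(n-\tau),\qquad F=\sigma I-\tau B,\qquad T=\tr F=(n-\tau)\sigma,
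\]
\[
\rho=F\cdot\mu=2N-Tt,\qquad \Phi=F\cdot\mu^2,\qquad \omega=Tt+2F(p,p).
\]
Differentiation of \eqref{eq1.4} gives
\begin{equation}\label{eq2.1}
F\cdot\partial_\alpha B=0,\qquad F\cdot\partial_{\alpha\alpha}B=Q(\partial_\alpha B),\qquad Q(\xi):=\tau|\xi|^2-(\tr\xi)^2 .
\end{equation}

\begin{lemma}\label{lem2.1}
We have $\sigma\ge n$, $\ (N/\sigma)I\le F\le2\sigma I$ and $F\cdot B^2\ge T$.
\end{lemma}

\begin{proof}
Each eigenvalue $b$ of $B$ satisfies $(\sigma-\tau b)(\sigma+\tau b)\ge2N$, which gives the bounds for $F$. Write $B=hI+B^\circ$ with $\tr B^\circ=0$. The equation reads $n(n-\tau)(h^2-1)=\tau|B^\circ|^2$, so $h\ge1$ and
\[
F\cdot B^2-T=(n-2\tau)h|B^\circ|^2-\tau\tr (B^\circ)^3 .
\]
This is nonnegative, because $\tr(B^\circ)^3\le\frac{n-2}{\sqrt{n(n-1)}}|B^\circ|^3$ by Okumura's inequality \cite{O}, and $\tau^2|B^\circ|^2\le n\tau(n-\tau)h^2\le n(n-1)h^2$.
\end{proof}

We use three operators which differ in their first order terms:
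\[
\cL_0=u^2F^{ij}\partial_{ij}-uTp\cdot D,\qquad \cL=\cL_0-2uFp\cdot D,\qquad L=\cL+2\e uF\mu p\cdot D,
\]
where from now on $\e=1/(2-t)$. These operators and all the quantities above are invariant under the scaling $u\mapsto u(\lambda x)/\lambda$. In pointwise computations we therefore assume $u=1$ at the point considered.

\begin{lemma}\label{lem2.2}
For a fixed unit vector $e_\alpha$ let $X_\alpha=\mu e_\alpha+2p_\alpha p$, and put $\gamma=1+a/2$. Then
\begin{align}
\cL_0u&=-(\tfrac12\rho+Tt)u,\qquad \cL_0t=\tfrac12(F\cdot B^2-Tt^2),\label{eq2.2}\\
\cL t&=\rho t+2F(p,\mu p)+\tfrac12\Phi,\label{eq2.3}\\
\cL\mu_{\alpha\alpha}&=Q(\partial_\alpha B)-\tfrac12T|X_\alpha|^2-\omega\mu_{\alpha\alpha}+4Np_\alpha^2,\label{eq2.4}\\
\cL M_{\alpha\alpha}&=Q(\partial_\alpha B)-\tfrac12(TI-aF)(X_\alpha,X_\alpha)-\omega M_{\alpha\alpha}+4\gamma Np_\alpha^2 .\label{eq2.5}
\end{align}
Moreover, $\partial_lM_{ij}-\gamma p_lM_{ij}$ is symmetric in $i,j,l$.
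\end{lemma}

\begin{proof}
We have $u_{ij}=-\mu_{ij}/2$, $Dt=-\mu p$ and $\partial_l\mu_{ij}=p_l\mu_{ij}-2u_{ijl}$. These give the formula for $\cL_0u$ and the last assertion. By \eqref{eq2.1}, $F\cdot\partial_\alpha\mu=T(\mu p)_\alpha$, and hence $\cL_0p_\alpha=\rho p_\alpha/2$. Thus $\cL_0t=\rho t+\Phi/2$, from which \eqref{eq2.2} and \eqref{eq2.3} follow. We also obtain
\begin{equation}\label{eq2.6}
\cL p_\alpha^2=\tfrac12F(X_\alpha,X_\alpha)+(2N-\omega)p_\alpha^2 .
\end{equation}
Next, the expression
\[
\partial_{lm}\mu_{ij}-p_l\partial_m\mu_{ij}-p_m\partial_l\mu_{ij}+2p_lp_m\mu_{ij}=-2u_{ijlm}-\tfrac12\mu_{ij}\mu_{lm}
\]
is unchanged when $(i,j)$ and $(l,m)$ are exchanged. Therefore
\[
F^{ij}\partial_{ij}\mu_{\alpha\alpha}-2Fp\cdot D\mu_{\alpha\alpha}+2F(p,p)\mu_{\alpha\alpha}
=Q(\partial_\alpha B)-Tt_{\alpha\alpha}-2Tp_\alpha(\mu p)_\alpha+2\rho p_\alpha^2 .
\]
Inserting $t_{\alpha\alpha}=-p\cdot D\mu_{\alpha\alpha}+t\mu_{\alpha\alpha}+\frac12|\mu e_\alpha|^2$ gives \eqref{eq2.4}. Adding $a$ times \eqref{eq2.6} gives \eqref{eq2.5}.
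\end{proof}

Set $W_0=\frac12T(1+t)$ and $W=\omega-\e\cL t$. By Lemma~\ref{lem2.2},
\begin{equation}\label{eq2.7}
(\cL_0+W_0)u=(\tfrac12T-N)u,\qquad (L+W)u=-\big(\tfrac12\rho+\e\rho t+\tfrac12\e\Phi\big)u .
\end{equation}
Finally, with $\alpha$ and $\beta$ henceforth ranging over $2,\dots,n$, we put
\[
y_\alpha=\frac{m_\alpha}{\kappa+m_\alpha}<1,\qquad s=\sum\frac{y_\alpha^2}{1-y_\alpha},\qquad\text{so that}\quad Z=\sum y_\alpha .
\]

\section{Height estimates and the asymptotic behavior}\label{sec3}

Equation \eqref{eq1.4} can be written as
\begin{equation}\label{eq3.1}
\tr B-(2N+\tau|B|^2)^{1/2}=0 .
\end{equation}
The left side is smooth, concave and increasing in $B$, and is uniformly elliptic if $\tau<1$. Up to a change of parameter, this is the family by which $\sigma_2$ is approximated in \cite{DN}. We use the following known facts, valid on any bounded smooth domain $\Omega$.

\smallskip
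(A) \cite{GLN} For $\tau\in[0,1]$, problem \eqref{eq1.4}, \eqref{eq1.2} has a unique continuous viscosity solution $u^\tau$. Comparison with hyperbolic metrics gives
\begin{equation}\label{eq3.2}
\begin{aligned}
u^\tau(x)&\ge(R^2-|x-c|^2)/2R&&\text{if }B_R(c)\subset\Omega,\\
u^\tau(x)&\le(|x-c|^2-R^2)/2R&&\text{if }B_R(c)\cap\Omega=\emptyset .
\end{aligned}
\end{equation}
In particular $u^\tau\ge d/2$ and $|u^\tau-d|\le Cd^2$, uniformly in $\tau$.

(B) \cite[Theorem $1.1'$ and the remark after it]{DN} If $n\ge5$, then $u^\tau\in C^\infty(\Omega)$ for $\tau<1$, and the $u^\tau$ are locally Lipschitz uniformly in $\tau\in[0,1]$.

(C) \cite[Section 1]{LNX} For each $\tau\in[0,1]$, $u^\tau$ is smooth near $\partial\Omega$, and $d/u^\tau$ is of class $C^{n-1}$ up to $\partial\Omega$.
\smallskip

Except in Proposition~\ref{prop3.3}, we assume from now on that $\ell$ is a sufficiently large absolute constant and that $n$ is sufficiently large in terms of $\ell$.

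\begin{lemma}\label{lem3.1}
For each $\tau\in[0,1]$, the solution $u^\tau$ satisfies, as $d\to0$,
\[
1-t=\frac{2H}{n-1}\,d+O(d^2),\qquad Z=\frac{2H}{\ell^3}\,d+O(d^2).
\]
\end{lemma}

\begin{proof}
By (C), $u=d+hd^2+O(d^3)$ for a function $h$ on $\partial\Omega$, and this expansion may be differentiated twice. If $k_i$ are the principal curvatures, then in a principal frame
\[
t=1+4hd+O(d^2),\qquad \mu=2d\operatorname{diag}(k_1,\dots,k_{n-1},-2h)+O(d^2).
\]
Since $B=I+O(d)$, equation \eqref{eq1.4} gives $\sigma=n+O(d^2)$, that is, $h=-H/(2n-2)$. Finally $m_1=a+O(d)$, and the other eigenvalues of $M$ are $2dk_i+O(d^2)$.
\end{proof}

\begin{lemma}\label{lem3.2}
There is $\delta>0$ such that for all $\tau\in[0,1]$, $u=u^\tau$ is smooth in $U=\{0<d<2\delta\}$ and satisfies there
\begin{equation}\label{eq3.3}
\begin{gathered}
m_n>-\kappa,\qquad s<100,\qquad m_1\le n/\ell,\\
(\cL_0+W_0)u^{3/2}<0,\qquad (L+W)u^{3/2}<0 .
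\end{gathered}
\end{equation}
The map $\tau\mapsto u^\tau$ is continuous from $[0,1]$ to $C(\overline\Omega)\cap C^2_{\rm loc}(U)$, and from $[0,1)$ to $C^2_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Let $d_0=d(x_0)$ be small. By (A), on $|x|\le\frac12$ the function $u(x_0+d_0x)/d_0$ differs by $O(d_0)$ from $1+Dd(x_0)\cdot x$, which solves \eqref{eq3.1} for every $\tau$. By Savin's theorem \cite{S}, a viscosity solution that is uniformly close to this smooth solution is close to it in $C^{2,1/2}$ on a smaller ball. Hence $u$ is smooth in a fixed collar, with local estimates independent of $\tau$, and $|\mu|+|t-1|\to0$ as $d\to0$, uniformly in $\tau$. Consequently $m_1\to a$, $m_\alpha\to0$, and
\[
\frac{(\cL_0+W_0)u^{3/2}}{(n-\tau)u^{3/2}}\to\frac34-\frac n2,\qquad
\frac{(L+W)u^{3/2}}{(n-\tau)u^{3/2}}\to\frac34-\frac{n+2}2 .
\]
This proves \eqref{eq3.3}. Continuity in $C(\overline\Omega)$ follows from (A), (B) and the stability of viscosity solutions. It improves to $C^2_{\rm loc}(U)$ by the estimates just obtained. For $\tau<1$ it improves to $C^2_{\rm loc}(\Omega)$ by the interior estimates for concave uniformly elliptic equations \cite{CC}.
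\end{proof}

The barriers \eqref{eq3.2} also show that the hypothesis of Theorem~\ref{th1.1} is sharp.

\begin{proposition}\label{prop3.3}
Let $n\ge3$, $q(x')=(1-|x'|^2)(|x'|^2+\frac1{100})$ and $\Omega_\eta=\{x_n^2<\eta^2q(x')\}$. For small $\eta>0$ we have $H\ge-C\eta$ on $\partial\Omega_\eta$, and the solution $u^1$ on $\Omega_\eta$ is not $C^2$.
\end{proposition}

\begin{proof}
With $\Psi=x_n^2-\eta^2q$ one finds $|D\Psi|^3H=\eta^4(2|Dq|^2-4q\Delta q+O(\eta^2))$ on the boundary. This is positive near $|x'|=1$. Elsewhere $|D\Psi|\ge c\eta$, so $H=O(\eta)$.

The exterior unit ball tangent at $(0,\eta/10)$ gives $u^1(0)\le\eta/10+\eta^2/200$. On the sphere $\{|x'|^2=\frac12,\ x_n=0\}$ we have $u^1\ge d/2\ge\eta/4$. So $u^1(\cdot,0)$ has an interior local minimum. By uniqueness $u^1$ is even in $x_n$. If it were $C^2$, then at that minimum $Du^1=0$ and $F^{nn}=\sum_{i<n}B_{ii}\le0$, contrary to Lemma~\ref{lem2.1}.
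\end{proof}

\section{The approximating equations and the continuity method}\label{sec4}

In this section $H\ge0$. There are no closed minimal hypersurfaces in $\R^n$, so $H>0$ somewhere on each component of $\partial\Omega$.

\subsection{The two differential inequalities}
By \eqref{eq2.2} and Lemma~\ref{lem2.1}, every smooth solution of \eqref{eq1.4} satisfies
\begin{equation}\label{eq4.1}
(\cL_0+W_0)(1-t)\le0 .
\end{equation}
The corresponding statement for $Z$, proved in Section~\ref{sec6}, is as follows.

\begin{theorem}\label{th4.1}
Let $u>0$ be a smooth solution of \eqref{eq1.4} near $x_0$, with $t\le1$ and $m_n>-\kappa$ at $x_0$. There is a smooth function $\tZ\ge Z$ near $x_0$, with equality at $x_0$, for which the following hold at $x_0$.
\begin{enumerate}
\item[(i)] If $s<100$ and $m_1\le n/\ell$, then $(L+W)\tZ\le0$.
\item[(ii)] If $Z\ge0$ or $\tau=0$, then $(L+W)\tZ\le\Lambda|D(\tZ/u)|$.
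\end{enumerate}
Here $\Lambda$ depends only on $n$ and on bounds at $x_0$ for $1/u$, $1/(\kappa+m_n)$ and the derivatives of $u$ of order at most three.
\end{theorem}

The strong maximum principle is valid for inequalities in this barrier sense \cite{Ca}. Thus for a smooth solution on a connected open set:
\begin{equation}\label{eq4.2}
\parbox{0.8\textwidth}{\emph{if $1-t$ and $Z$ are both nonnegative, then each of them is either positive or identically zero.}}
\end{equation}

\subsection{The $C^1$ estimate and the positivity of $Z$}

\begin{proposition}\label{prop4.2}
For every $\tau\in[0,1)$, $u^\tau$ satisfies $t<1$ and $Z>0$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of $\tau\in[0,1)$ for which $t\le1$ and $Z\ge0$ in $\Omega$. For $\tau\in\mathcal I$ both inequalities are strict, by \eqref{eq4.2} and Lemma~\ref{lem3.1}. Since $Z\ge0$ forces $\kappa+m_n\ge\kappa/(n-1)$, Lemma~\ref{lem3.2} shows that $\mathcal I$ is closed in $[0,1)$.

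We claim that $0\in\mathcal I$. For $\tau=0$ we have $F=nI$, $T=2N=n^2$ and $Q\le0$. By \eqref{eq2.7} and \eqref{eq4.1}, $(1-t)/u$ obeys the minimum principle, so $t\le1$ by Lemma~\ref{lem3.1}. If the least eigenvalue of $\mu$ has minimum $-m<-2$, this minimum is attained in $\Omega$, and \eqref{eq2.4} gives $0\le-\frac12(m-2)^2+2m+2$ there. Hence $M\ge\mu\ge-8I$, and $Z$ is finite. If $Z$ is negative somewhere, then by Lemma~\ref{lem3.1} $Z/u$ has a negative interior minimum. At that point $\mu\ne0$, since $\mu=0$ would give $Z=0$, and $\rho=n^2(1-t)\ge0$. So $(L+W)u<0$ by \eqref{eq2.7}. As $D(\tZ/u)=0$, Theorem~\ref{th4.1}(ii) yields the contradiction
\[
0\le uL(\tZ/u)=(L+W)\tZ-\frac Zu(L+W)u<0 .
\]

It remains to show that $\mathcal I$ is open. For $\tau$ near a point of $\mathcal I$ we have $t<1$ and $Z>0$ on the compact set $\{d\ge\delta\}$. By Lemma~\ref{lem3.1}, the quotients $(1-t)/u^{3/2}$ and $Z/u^{3/2}$ have nonnegative lower limits at $\partial\Omega$. The first cannot have a negative minimum in $U$, by \eqref{eq4.1} and \eqref{eq3.3}. So $t\le1$. Then neither can the second, by Theorem~\ref{th4.1}(i) and \eqref{eq3.3}. Thus $\tau\in\mathcal I$.
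\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th1.3}]
Proposition~\ref{prop4.2} and Lemma~\ref{lem5.1} below give \eqref{eq1.3}. By continuity, $u^1$ satisfies $t\le1$ and $Z\ge0$ in $U$, and these inequalities are strict by \eqref{eq4.2} and Lemma~\ref{lem3.1}. Hence $1-t$ and $Z$ have a positive lower bound on $\{d=\delta\}$ which is independent of $\tau\in[0,1]$.

For small $b\in\R^n$ let
\[
r_b(x)=1+2b\cdot x+|b|^2|x|^2,\qquad \Psi_b(x)=\frac{x+|x|^2b}{r_b(x)},\qquad u_b\circ\Psi_b=\frac{u^\tau}{r_b}.
\]
The M\"obius map $\Psi_b$ is an isometry between the corresponding metrics. So $u_b$ solves \eqref{eq1.4}, with the same value of $\sigma$ at corresponding points, while
\[
|Du_b|\circ\Psi_b=|Du^\tau-u^\tau D\log r_b| .
\]
There is $b_0>0$, independent of $\tau$, such that for $|b|\le b_0$ the function $u_b$ satisfies $t<1$ and $Z>0$ on $\Psi_b(\{d=\delta\})$. Fix $\tau<1$. The set of $b$, $|b|\le b_0$, for which both inequalities hold on all of $\Psi_b(\{d\ge\delta\})$ contains $0$ and is relatively open. It is closed by \eqref{eq4.2}. So it is the whole ball.

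Now fix a small $b\ne0$, so that $D\log r_b\neq0$ on $\overline\Omega$. Lemma~\ref{lem5.1}, applied to $u^\tau$ and to $u_b$, gives
\[
\tfrac12\sigma\,|u^\tau D\log r_b|^2\le\sigma\big(|Du^\tau|^2+|Du^\tau-u^\tau D\log r_b|^2\big)\le8n
\quad\text{on }\{d\ge\delta\}.
\]
Thus $\sigma$ is bounded on $\{d\ge\delta\}$ independently of $\tau$, and so is $M$, because $M>-\kappa I$. In $U$, $M$ is bounded by \eqref{eq3.3}. This bounds $\mu=-2uD^2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.1}]
By Theorem~\ref{th1.3} and Lemma~\ref{lem2.1}, the ellipticity constants of \eqref{eq3.1} at $u^\tau$ are locally independent of $\tau$. The Evans--Krylov and Schauder estimates \cite[Chapter 17]{GT} bound all derivatives of $u^\tau$ on compact subsets of $\Omega$. Hence $u^1=\lim u^\tau$ is smooth, with $B$ bounded. It satisfies \eqref{eq1.3}, the strict inequality coming from \eqref{eq4.2}. The metric is complete because $u^1\le Cd$.
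\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1.2}]
Lawson and Michelsohn \cite{LM} proved that a compact domain built from handles of index at most $n-2$ is isotopic to one with $H>0$, and Theorem~\ref{th1.1} applies to the latter. Conversely, let $u$ be a smooth solution. Its critical set is a compact subset of $\Omega$. There $\lambda(-D^2u)\in\Gamma_2$, so $-D^2u$ has at least two positive eigenvalues. A $C^2$-small, compactly supported perturbation of $-u$ is then a Morse function with all indices at most $n-2$.
\end{proof}

\section{Pointwise estimates for the eigenvalues}\label{sec5}

In this section and the next we work at one point, where $u=1$, $t\le1$ and $m_n>-\kappa$, in coordinates which make $M$ diagonal. The sign $\lesssim$ allows an absolute constant, while the constants in $O(\cdot)$ may depend on $\ell$. Neither depends on $n$ or $\tau$. A prime denotes the part of a vector or matrix with indices $\ge2$. Note that $T\ge n(n-1)$ and $\ell^3\le\kappa\le2\ell^3$. Since $B=M+tI-a\,p\otimes p$,
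\begin{equation}\label{eq5.1}
\sigma=\tr M+(n-a)t,\qquad F=\operatorname{diag}(f_i)+\tau a\,p\otimes p,\qquad f_i:=\sigma-\tau(m_i+t).
\end{equation}
In particular $\tr M\ge0$, so $m_1\ge0$.

\begin{lemma}\label{lem5.1}
If $Z\ge0$, then $\tr M'\ge\kappa s$, $\ |M'|\le\tr M'+\kappa$, and
\[
f_1\ge\sigma-m_1-t\ge\tr M'+\tfrac12nt,\qquad \sigma t\le4n .
\]
\end{lemma}

\begin{proof}
We have $m_\alpha=\kappa y_\alpha+\kappa y_\alpha^2/(1-y_\alpha)$. Hence $\tr M'=\kappa(Z+s)$ and $\tr M'-m_2\ge\kappa(Z-y_2)\ge-\kappa$. Since $m_\alpha^2=\kappa(\kappa+m_\alpha)y_\alpha^2/(1-y_\alpha)$,
\[
|M'|^2\le\kappa s(\kappa+m_2)\le\tr M'\,(\tr M'+2\kappa).
\]
With \eqref{eq5.1} this proves everything but the last inequality. It also shows that $|M|\le\tr M+\kappa$, and that $|M|\le\tr M$ if $m_1\ge\kappa$.

Now $|B|\le|M|+(\sqrt n+a)t$, and $\sigma^2-|B|^2\le n^2$ by \eqref{eq1.4}. If $m_1\ge\kappa$ or $nt\ge4\kappa$, we get $\sigma-|B|\ge nt/4$ and hence $\sigma t\le4n$. Otherwise $\sigma\le n(\kappa+1)$, and $\sigma t\le4\kappa(\kappa+1)\le4n$.
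\end{proof}

For a matrix $V$, not necessarily symmetric, define
\[
\|V\|^2=\tr\big(V^TFV(\kappa+M)^{-1}\big)\ \ge\ \sum_{i,j}\frac{f_iV_{ij}^2}{\kappa+m_j}.
\]

\begin{lemma}\label{lem5.2}
Suppose $Z\ge0$ and $s\ge100$. If $\xi=V+\Theta$ is symmetric and $F\cdot\xi=0$, then $Q(\xi)-2\|V\|^2\lesssim|\Theta|^2$.
\end{lemma}

\begin{proof}
In this proof only, we diagonalize $B$ instead of $M$. Let $b_1\ge\dots\ge b_n$ be its eigenvalues, and put $F_i=\sigma-\tau b_i$, $k=\kappa+at$ and $e=\sigma-b_1\le F_1$. Lemma~\ref{lem5.1} gives $e\ge\tr M'+nt/2$. The Hoffman--Wielandt inequality gives $|b'|\le|M'|+(\sqrt n+a)t$. Thus
\[
k\le e/100,\qquad |b'|\le e+k .
\]
Since $0<\kappa+M\le B+k$, we have $\|V\|^2\ge\sum c_{ij}V_{ij}^2$ with $c_{ij}=F_i/(b_j+k)$. The least of these weights is $c_{11}$. If $c_{11}\ge1$, it suffices to use $Q(\xi)\le2|V|^2+2|\Theta|^2$.

Suppose $c_{11}<1$, and divide $b_i,F_i,k,e$ by $\sigma$, so that $\sigma=1$. Then $(1-k)/2\le b_1\le1-k$, and
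\[
c_{\beta j}\ge\frac{b_1-k}{b_1+k}\ge\frac{15}{16},\qquad c_{1\beta}\ge\frac e{e+2k}\ge\frac{15}{16},\qquad c_{11}\ge\tau F_1+F_1(F_1-k).
\]
Let $w=\xi_{11}$, and let $\hat\xi$ be $\xi$ with this entry replaced by zero. We use $(\tr\xi)^2\ge2\tau w\tr\xi-\tau^2w^2$ and the constraint $\tr\xi=\tau B\cdot\xi$ to get
\begin{align*}
Q(\xi)&\le2\tau F_1w^2+|\hat\xi|^2+2|b'||w||\hat\xi|\\
&\le\big(2\tau F_1+\tfrac43|b'|^2\big)w^2+\tfrac74|\hat\xi|^2
\le\big(2c_{11}-\tfrac12F_1^2\big)w^2+\tfrac74|\hat\xi|^2 .
\end{align*}
Now apply to each entry the inequality $A(v+\theta)^2-A'v^2\le AA'\theta^2/(A'-A)$, valid for $0\le A<A'$. Since $c_{11}\lesssim F_1$, the resulting constants are absolute.
\end{proof}

The good terms in Section~\ref{sec6} will be measured by $\cG$, where
\[
G_\alpha=(1-y_\alpha)^2,\qquad \cX=\sum G_\alpha|X_\alpha|^2,\qquad \cG=T\cX+\kappa|y|^2\Phi .
\]
Here $X_\alpha=m_\alpha e_\alpha-(a-2)p_\alpha p$. Note that $(1-y_\alpha)m_\alpha=\kappa y_\alpha$.

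\begin{lemma}\label{lem5.3}
We have $\cG\ge\ell\kappa T|y|^2$.
\end{lemma}

\begin{proof}
Otherwise $y\ne0$, $\Phi\le\ell T$ and $\cX\le\ell\kappa|y|^2$. If an eigenvalue $b$ of $B$ had $\tau b>3\sigma/4$, then Lemma~\ref{lem2.1} would give $\Phi\ge N\sigma/4>\ell T$. So $F\ge\frac14\sigma I$ and $|\mu|^2\le4\ell n$.

The matrix with columns $(1-y_\alpha)X_\alpha$ differs from the matrix with columns $\kappa y_\alpha e_\alpha$ by one of rank at most one. Choose $\beta$ with $|y_\beta|$ maximal. By the Eckart--Young theorem,
\[
\sum_{\alpha\ne\beta}y_\alpha^2\le\frac{\cX}{\kappa^2}\le\frac\ell\kappa|y|^2 .
\]
Thus $|y|^2\le2y_\beta^2$, and $|X_\beta|^2\le(2\ell/\kappa)m_\beta^2\le m_\beta^2/100$. This forces
\[
m_\beta>0,\qquad (a-2)p_\beta^2\ge\tfrac9{10}m_\beta,\qquad (a-2)|p_\beta|\sqrt t\le\tfrac{11}{10}m_\beta,
\]
and so $at\lesssim m_\beta$. By interlacing, $m_\beta\le|\mu|\le2\sqrt{\ell n}$. Hence $t\lesssim\ell^{-1/2}$ and $\tr\mu=\sigma-nt\ge n/2$.

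On the other hand $0<y_\beta<1$, so $\sum_{\alpha\ne\beta}y_\alpha^2\le\frac14$, and $|m_\alpha|\le2\kappa|y_\alpha|$ for $\alpha\ne\beta$. Since $m_\beta\le m_1\le|\mu|+a$, we get $\tr\mu\le\tr M=O(\sqrt n)$. This is a contradiction.
\end{proof}

\section{The maximum principle for second derivatives}\label{sec6}

We now prove Theorem~\ref{th4.1}, with the conventions of Section~\ref{sec5}.

\subsection{The basic inequality}
Let $Y=M/\kappa$, $h(r)=r/(1+r)$ and
\[
\tZ=\tr h(Y)-h(Y_{11}).
\]
Since $Y_{11}$ is at most the largest eigenvalue of $Y$, we have $\tZ\ge Z$, with equality at $x_0$. As a function of $Y$, the first derivative of $\tZ$ at $x_0$ in a direction $\dot Y$ is $\sum G_\alpha\dot Y_{\alpha\alpha}$. With $r_i=\kappa/(\kappa+m_i)$, the second derivative is
\[
-2\sum_{(i,j)\ne(1,1)}r_i^2r_j\dot Y_{ij}^2\le-2\sum_\alpha G_\alpha\sum_jr_j\dot Y_{\alpha j}^2 .
\]
Since $D\kappa=\e\kappa\mu p$, we have $\kappa LY=\cL M+\e M\cL t$. Also $\sum G_\alpha m_\alpha=\kappa(Z-|y|^2)$, and $TI-aF\ge\frac12TI$ by Lemma~\ref{lem2.1}. For each $\alpha$ put
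\[
\xi=\partial_\alpha B,\qquad V_{ij}=\kappa\,\partial_iY_{\alpha j},\qquad J_\alpha=Q(\xi)-2\|V\|^2 .
\]
Then \eqref{eq2.5} gives
\[
\kappa(L+W)\tZ\le\kappa|y|^2W-\tfrac14T\cX+\mathcal R,\qquad \mathcal R:=\sum G_\alpha\big(J_\alpha+4\gamma Np_\alpha^2\big).
\]
In \eqref{eq2.3} we have $\rho t\ge-T$ and $|2F(p,\mu p)|\le\frac14\Phi+8\sigma$. As $\frac12\le\e\le1$, it follows that $W\le3T-\frac18\Phi$. By Lemma~\ref{lem5.3},
\begin{equation}\label{eq6.1}
\kappa(L+W)\tZ\le-\tfrac1{16}\cG+\mathcal R .
\end{equation}
We shall prove that
\begin{equation}\label{eq6.2}
\mathcal R\lesssim\big(\ell^{-1}+O(n^{-1/2})\big)\cG,
\end{equation}
with an additional term $\Lambda|D(\tZ/u)|$ in Case 3 below only. Fixing first $\ell$ and then $n_0$ gives the theorem.

The symmetry in Lemma~\ref{lem2.2} shows that $\xi=V+\Theta$, where
\begin{equation}\label{eq6.3}
\Theta=\gamma p_\alpha M-(z\cdot p)I+\frac a2(z\otimes p+p\otimes z)-m_\alpha\,\psi\otimes e_\alpha,
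\end{equation}
\[
z=\mu e_\alpha=m_\alpha e_\alpha-ap_\alpha p,\qquad \psi=\gamma p-\e\mu p .
\]
From the formula for $X_\alpha$,
\begin{equation}\label{eq6.4}
|z|^2+a^2tp_\alpha^2\lesssim|X_\alpha|^2+m_\alpha^2 .
\end{equation}
Hence $\Pi:=\sum G_\alpha p_\alpha^2$ satisfies
\begin{equation}\label{eq6.5}
a^2t\,\Pi\lesssim\cX+\kappa^2|y|^2,\qquad \Pi\le t(1+|y|)^2 .
\end{equation}
Under each hypothesis of the theorem $f_1\ge nt/2$. This is Lemma~\ref{lem5.1} if $Z\ge0$, and it is clear from \eqref{eq5.1} if $\tau=0$ or $m_1\le n/\ell$. So $t|\mu|^2\le2\Phi/n$. By \eqref{eq6.3} and \eqref{eq6.4},
\[
|\Theta|^2\lesssim a^2p_\alpha^2|\mu|^2+a^2(|X_\alpha|^2+m_\alpha^2)+m_\alpha^2t|\mu|^2 .
\]
Summing, and using Lemma~\ref{lem5.3}, we obtain
\begin{equation}\label{eq6.6}
\sum G_\alpha|\Theta|^2\lesssim a^2|\mu|^2\Pi+O(\cG/n).
\end{equation}
We also note that if $s<100$, then $1\lesssim G_\alpha\lesssim1$, $|y|\lesssim1$ and $|G_\alpha-1|+|m_\alpha|=O(|y_\alpha|)$. In that case
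\begin{equation}\label{eq6.7}
\sigma=m_1+nt+O(\sqrt n).
\end{equation}

\subsection{Case 1: $s<100$ and $m_1\le n/\ell$}
Here $f_i\ge n/2\ge\kappa+m_j$ for all $i,j$, so $J_\alpha\le2|\Theta|^2$. By \eqref{eq6.7}, $t\ge\frac12$. Also $|\mu|\lesssim n/\ell$. From \eqref{eq6.5},
\[
a^2|\mu|^2\Pi\lesssim|\mu|^2(\cX+\kappa^2|y|^2)\lesssim\cG/\ell^2+O(\cG/n),
\]
\[
\gamma N\Pi\lesssim\frac Ta(\cX+\kappa^2|y|^2)=O(\cG/\sqrt n).
\]
With \eqref{eq6.6} this gives \eqref{eq6.2}, and proves part (i). In the remaining cases we assume that $Z\ge0$ or $\tau=0$.

\subsection{Case 2: $s\ge100$}
We have $J_\alpha\lesssim|\Theta|^2$, by Lemma~\ref{lem5.2} if $Z\ge0$ and because $Q\le0$ if $\tau=0$. Since $|y|\ge\frac12$, \eqref{eq6.5} gives $\Pi\lesssim t|y|^2$. Hence
\[
a^2|\mu|^2\Pi\lesssim\ell^2\Phi|y|^2\le\cG/\ell .
\]
Multiplying the two bounds for $\Pi$ and using Lemma~\ref{lem5.3},
\[
\gamma N\Pi\lesssim Ta\Pi\lesssim T\big(\cX^{1/2}+\kappa|y|\big)|y|\lesssim\cG/\ell .
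\]
Again \eqref{eq6.2} follows from \eqref{eq6.6}.

\subsection{Case 3: $s<100$ and $m_1>n/\ell$}
This is the case in which the equation may degenerate, and the leading terms of $Q(\xi)$ and $2\|V\|^2$ can cancel. Put $m=m_1+\kappa$. By \eqref{eq6.7},
\begin{equation}\label{eq6.8}
\sigma=O(m),\qquad m\le\big(1+O(n^{-1/2})\big)\sigma .
\end{equation}
By Lemmas~\ref{lem2.1} and \ref{lem5.1}, or directly if $\tau=0$,
\begin{equation}\label{eq6.9}
\begin{gathered}
\sigma t\le4n,\qquad |y|^2+nt=O(f_1),\\
f_1\le F^{11}\le\big(1+O(n^{-1/2})\big)f_1,\qquad f_1\sigma\ge N/2 .
\end{gathered}
\end{equation}
Since $\Phi\ge N|\mu|^2/\sigma$ and $|\mu|\ge m_1/2$, we have $nT=O(\Phi)$. Define
\[
E_\alpha=T\Big(|z|^2+a^2tp_\alpha^2+ny_\alpha^2+n|y|^2\frac{p_\alpha^2}t\Big),
\]
omitting the last term if $t=0$. Then $\sum E_\alpha=O(\cG)$ by \eqref{eq6.4}. So it suffices to prove, for each $\alpha$,
\begin{equation}\label{eq6.10}
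J_\alpha+4\gamma Np_\alpha^2\le O(n^{-1/2})E_\alpha+\Lambda|\zeta|,\qquad \zeta:=\partial_\alpha(\tZ/u).
\end{equation}

Write $w=\xi_{11}$ and $v=(\xi_{1\beta})$. Let $\theta=\min(f_1,1)$, so that $\theta\ge t$ and $\theta\sigma\ge n$, and put
\[
\cN=\sigma|V'|^2+\theta\sum V_{1\beta}^2,\qquad S=\cN+E_\alpha .
\]
Since $f_\beta\ge\sigma/2$ and $\kappa+m_\beta=O(1)$, there is $c=c(\ell)>0$ with
\begin{equation}\label{eq6.11}
\|V\|^2\ge\frac1m\Big(f_1V_{11}^2+\sum f_\beta V_{\beta1}^2\Big)+c\cN .
\end{equation}
We have $|\psi|^2\lesssim t\sigma^2\lesssim T$ and $|\psi'|^2=O(nt)$. So \eqref{eq6.3} gives
\[
|\Theta'|^2=O(n)\big(p_\alpha^2|y|^2+t|z|^2+ty_\alpha^2\big),\qquad \sum\Theta_{1\beta}^2=O\big(n|z|^2+Ty_\alpha^2\big),
\]
and therefore
\begin{equation}\label{eq6.12}
\sigma|\xi'|^2+\theta|v|^2=O(S).
\end{equation}

\emph{Step 1. The size of $w$.} The constraint $F\cdot\xi=0$ reads
\begin{equation}\label{eq6.13}
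F^{11}w+\sigma\tr\xi'=\tau b,\qquad b:=B'\cdot\xi'+2\sum B_{1\beta}v_\beta .
\end{equation}
Here $|B'|=O(|y|+\sqrt n\,t)$ and $\sum B_{1\beta}^2\le a^2t^2$, so
\begin{equation}\label{eq6.14}
b^2=O\big((|y|^2+nt)S\big)=O(f_1S).
\end{equation}
To compute $\tr\xi'$, let
\[
q_\beta=\kappa\,\partial_\alpha Y_{\beta\beta}=\xi_{\beta\beta}+(1-\e m_\beta)\,z\cdot p-az_\beta p_\beta .
\]
Then $\sum G_\beta q_\beta=\kappa\,\partial_\alpha\tZ=\kappa Zp_\alpha+\kappa\zeta$. Using $G_\beta-1=O(|y_\beta|)$ and $|Z|\le\sqrt n|y|$, we find
\[
\tr\xi'=-n\,z\cdot p+\kappa\zeta+O\big(|y||\xi'|+\sqrt{nt}\,|z|+\sqrt n\,|y||p_\alpha|\big).
\]
In what follows $\zeta$ enters only linearly or quadratically. Both $\zeta$ and its coefficients are bounded in terms of the quantities on which $\Lambda$ may depend. Its total contribution is thus at most $\Lambda|\zeta|$, and we omit it from the formulas. By \eqref{eq6.12}--\eqref{eq6.14},
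\begin{equation}\label{eq6.15}
F^{11}w=n\sigma\,z\cdot p+R,\qquad R^2=O\big(\sigma(|y|^2+t)S\big).
\end{equation}
With \eqref{eq6.9} this gives
\begin{equation}\label{eq6.16}
f_1w^2/\sigma=O(S).
\end{equation}
Now $Q(\xi)\le2\tau|v|^2+|\xi'|^2-2w\tr\xi'$. We eliminate $\tr\xi'$ by \eqref{eq6.13}. We have $|wb|/\sigma=O(S/\sqrt\sigma)$ by \eqref{eq6.14} and \eqref{eq6.16}, and $|\xi'|^2=O(S/n)$. Using also \eqref{eq6.8} and \eqref{eq6.9}, we arrive at
\begin{equation}\label{eq6.17}
Q(\xi)\le2\tau|v|^2+\frac{2f_1}mw^2+O(n^{-1/2})S .
\end{equation}

\emph{Step 2. The terms in $v$.} We have $V_{\beta1}=v_\beta-\vartheta_\beta$ with $\vartheta_\beta=\Theta_{\beta1}$, and $|\vartheta|^2\le a^2t|z|^2=O(\theta E_\alpha/n)$. Also $f_\beta=f_1+\tau(m_1-m_\beta)\ge\tau m-O(1)$. So by \eqref{eq6.12} and $\theta\sigma\ge n$,
\begin{equation}\label{eq6.18}
2\tau|v|^2-\frac2m\sum f_\beta V_{\beta1}^2\le4|v||\vartheta|+O\Big(\frac{|v|^2+|\vartheta|^2}\sigma\Big)=O(n^{-1/2})S .
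\end{equation}

\emph{Step 3. The terms in $w$.} By \eqref{eq6.3},
\[
\Theta_{11}=p_\alpha\big(\gamma m_1-m_\alpha+at-a^2p_1^2\big)=\lambda\gamma mp_\alpha
\quad\text{for some }\lambda\in[\tfrac12,2].
\]
Since $V_{11}=w-\Theta_{11}$,
\begin{equation}\label{eq6.19}
\frac{2f_1}m\big(w^2-V_{11}^2\big)=\frac{4\lambda f_1}{F^{11}}\,\gamma p_\alpha F^{11}w-2\lambda^2\gamma^2f_1m\,p_\alpha^2 .
\end{equation}
The last term absorbs $4\gamma Np_\alpha^2$, because $N=O(f_1m)$ and $\gamma\ge\sqrt n$. In the first term we use \eqref{eq6.15} and $z\cdot p=p_\alpha(m_\alpha-at)$. The contribution of $-at$ has the good sign, so
\begin{align*}
\gamma p_\alpha F^{11}w&\le\gamma n\sigma p_\alpha^2|m_\alpha|+\gamma|p_\alpha||R|\\
&=O\big(Ta\sqrt t\,|p_\alpha||y_\alpha|\big)+O\Big(\big(Tp_\alpha^2(|y|^2+t)S\big)^{1/2}\Big)=O(n^{-1/2})S .
\end{align*}

Combining \eqref{eq6.11} with \eqref{eq6.17}--\eqref{eq6.19}, we obtain
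\[
J_\alpha+4\gamma Np_\alpha^2\le O(n^{-1/2})(\cN+E_\alpha)-2c\cN .
\]
For large $n$ this implies \eqref{eq6.10}. Theorem~\ref{th4.1} is proved. \qed

\end{document}
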